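# Lee's Schatten norm problem below p = 2: exact constants, strict growth with the dimension, and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_p(m,n)$ be the best constant in $\|\sum_{k=1}^m A_k\|_p\le c\,\|\sum_{k=1}^m|A_k|\|_p$ for $n\times n$ matrices, and let $c_p(m)=\sup_n c_p(m,n)$. The constant $c_p(m)$ is known for $p\ge2$; we study the open range $1<p<2$. We compute $c_p(m,n)$ for all $n\le m$. We prove that it increases strictly with $n$, so $c_p(m)$ has no finite-dimensional extremizer. We then identify $c_p(m)$ exactly with an extremal problem for two positive matrices. Its Euler–Lagrange equation yields an explicit upper bound that is asymptotically sharp as $m\to\infty$, uniformly in $p$. It also gives the exact leading term by which the Tang–Zhang formula fails.

## 1. Introduction

Write $|A|=(A^*A)^{1/2}$ and $\|A\|_p=(\operatorname{Tr}|A|^p)^{1/p}$ for $0<p<\infty$. For $m,n\ge2$ put

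$$c_p(m,n)=\max_{0\neq(A_1,\dots,A_m)\in M_n(\mathbb C)^m}\frac{\|\sum_kA_k\|_p}{\|\sum_k|A_k|\|_p},\qquad c_p(m)=\sup_n c_p(m,n).$$

Throughout, $\mu=m-1$ and $q=p/(p-1)$. We set $r=p/(2-p)$ for $p<2$ and $r=\infty$ for $p\ge2$. For $p>1$ and $\xi>0$ define

$$T_p(\xi)=\max_{x>0}\frac{\sqrt{x(x+\xi)}}{(x^p+\xi)^{1/p}}.$$

The maximum is attained at the positive root of $x^p=2x+\xi$.

### Previous results

Lee [1] asked for $c_p(2)$, and Lin and Zhang [2] found $c_2(2)$. Tang and S. Zhang [3] found $c_2(m)$, proved $c_p(m)\le m^{1/(2q)}$, and conjectured that $c_p(m)=T_p(\mu)$ for all $p>1$. T. Zhang [4] found $c_p(m,n)$ for $p=1,2,\infty$ and proved $c_p(m,n)\le\min(m,n)^{1/(2q)}$ for $p\ge1$.

Zeng, Liu and Ratnavelu [5] disproved the conjecture at $p=3/2$. They proved it for rank-one summands when $p\ge2$, and for $(m,p)=(2,4)$. Qiu [6] proved that

$$c_p(m)=T_p(\mu)\qquad\text{for all } p\ge2,\ m\ge2. \tag{1}$$

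He also showed that the formula fails for $m=2$ and every $1<p<2$. As reported in [7], Pang extended this failure to all $m$. From a numerical $3\times3$ example at $p=6/5$, Qiu suggested that the constant may grow with the dimension.

The range $1<p<2$ is posed as an open problem in [6] and [7]. To my knowledge, the best upper bounds there were those of [3, 4], and no value of $c_p(m,n)$ was known.

### New results

Put

$$\gamma_p(n)=\max_{x\ge1}\frac{(x+n-1)^{1/2}\,(x^r+n-1)^{1/(2r)}}{(x^p+n-1)^{1/p}}.$$

For $r=\infty$ the second factor means $x^{1/2}$, so $\gamma_p(n)=T_p(n-1)$ when $p\ge2$.

**Theorem A.** Let $0<p<\infty$ and $m,n\ge2$.

1. If $n\le m$, then $c_p(m,n)=\gamma_p(n)$.
2. If $p<2$ and $p\ne1$, then $c_p(m,n)<c_p(m,n+1)$ for every $n$. In particular, no tuple of matrices attains $c_p(m)$.

Together with (1), this gives a complete classification:

$$c_p(m,n)=\gamma_p(\min(m,n))\quad\Longleftrightarrow\quad n\le m,\ \text{ or } p=1,\ \text{ or } p\ge2.$$

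So below $p=2$, finding $c_p(m)$ cannot be reduced to any fixed dimension. The next three theorems treat all dimensions at once. We write $X_\pm$ for the positive and negative parts of a Hermitian matrix $X$.

**Theorem B.** For $1<p<2$,

$$c_p(m)=\sup\left\{\frac{\|L^{1/2}G^{1/2}\|_p}{\|G\|_p}\;:\;\|(L-G)_+\|_p\le\mu^{1/q}\,\|(L-G)_-\|_p\right\},$$

where $L$ and $G\neq0$ are positive semidefinite matrices of any common size.

**Theorem C.** For $1<p<2$ put $\zeta=\min(1/r,\mu^{-1/q})$ and $\theta=(1+\zeta)^{q-1}(1-\zeta)$. Then

$$\gamma_p(m)<c_p(m)\le T_p(\theta\mu).$$

For $m\ge3$ this implies $1<c_p(m)/\gamma_p(m)\le e^{1/\log\mu}$, uniformly in $p$.

For $p=3/2$ the bounds evaluate as follows.

| $m$ | lower bound | new upper bound | previous upper bound |
|---|---|---|---|
| 2 | 1.0364 | 1.0400 | 1.1225 |
| 10 | 1.1699 | 1.1845 | 1.4678 |
| 1001 | 2.096 | 2.123 | 3.163 |

**Theorem D.**

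1. For fixed $1<p<2$ and $m\to\infty$,
$$\frac{c_p(m)}{T_p(\mu)}=1+\Big(\frac{2-p}{2p}+o(1)\Big)\,m^{-\frac{p-1}{2-p}}.$$
In particular, $c_p(m)\sim2^{-1/p}m^{1/(2q)}$.
2. For fixed $m$ and $p\uparrow2$, the quantity $c_p(m)/T_p(\mu)-1$ lies between two positive constant multiples of $(2-p)(1+\sqrt m)^{-p/(2-p)}$.

I do not obtain a closed formula for $c_p(m)$, or for $c_p(m,n)$ with $n>m$, when $1<p<2$.

Li [7] proved, for $p\geq 1$, that $c_p(m,n)$ is also the best constant in $\|\phi(|\sum A_k|)\|_p\le c\|\sum\phi(|A_k|)\|_p$ over all nonnegative concave $\phi$. Our results therefore apply to that problem too.

We use the Hölder, pinching and Löwner–Heinz inequalities and the min–max principle freely; see [8].

## 2. Proof of Theorem A(1)

Write $S=\sum A_k$, $H=\sum|A_k|$, and $A_k=U_k|A_k|$ with $U_k$ unitary. Extending the factorization used in [5], form the block rows

$$V=(|A_1|^{1/2},\dots,|A_m|^{1/2}),\qquad \widetilde V=(U_1|A_1|^{1/2},\dots,U_m|A_m|^{1/2}). \tag{2}$$

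Then $S=\widetilde VV^*$, $H=VV^*$ and $\|\widetilde V\|_2^2=\operatorname{Tr}H$. Hölder's inequality, preceded by $\|S\|_p\le\|S\|_2$ when $p\ge2$, gives

$$\|S\|_p^2\le\|\widetilde V\|_2^2\,\|V\|_{2r}^2=\|H\|_1\|H\|_r. \tag{3}$$

For $p\ge2$ this estimate appears in [6].

If $m\ge n$, equality in (3) is possible for every spectrum $h\in\mathbb R_+^n$ of $H$. Choose $l\in\mathbb R_+^n$ with $\sum l_i=\sum h_i$ and $l_i$ proportional to $h_i^r$. When $r=\infty$, concentrate $l$ at one largest entry of $h$. Let $f_1,\dots,f_n$ be the orthonormal Fourier basis, and set

$$u_k=\operatorname{diag}(\sqrt l)f_k,\qquad v_k=\operatorname{diag}(\sqrt h)f_k,\qquad A_k=u_kv_k^*,$$

with $A_k=0$ for $k>n$. Since $\|u_k\|=\|v_k\|$, we have $|A_k|=v_kv_k^*$. Thus $H=\operatorname{diag}(h)$ and $S=\operatorname{diag}(\sqrt{l_ih_i})$, and equality holds in (3). Hence

$$c_p(m,n)^2=\max_{0\ne h\in\mathbb R^n_+}\frac{\|h\|_1\|h\|_r}{\|h\|_p^2}. \tag{4}$$

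It remains to show that a maximizer is proportional to $(x,1,\dots,1)$ with $x\ge1$. The case $p=1$ is trivial. For $p\ge2$, average all entries except one largest entry.

In the remaining cases $p$ lies strictly between $1$ and $r$. Let $J$ be the logarithm of the quotient in (4), and let $h$ maximize it. No entry of $h$ is zero, since replacing a zero by a small $t$ increases $J$ by an amount of order $t^{\min(1,r)}$. We have $\partial_iJ=\psi(h_i)=0$, where

$$\psi(t)=a+bt^{r-1}-ct^{p-1}$$

for some $a,b,c>0$. The function $t^{1-p}\psi(t)$ is strictly convex in $\log t$. So $\psi$ has at most two zeros, and if it has two, then $\psi'(t_0)>0$ at the larger zero $t_0$. If two entries were equal to $t_0$, replacing them by $t_0\pm\varepsilon$ would increase $J$ by $\psi'(t_0)\varepsilon^2+o(\varepsilon^2)$. So $h$ has the required form. ∎

For $p<2$ and $p\neq 1$, strictness of Hölder's inequality for nonconstant positive $h$ shows that $\gamma_p(2)>1$.

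## 3. Proof of Theorem A(2)

We use first-order perturbation of singular values. Let $M$ be a square matrix, and let $P$ and $P'$ project onto $\ker M^*$ and $\ker M$. Powers of positive matrices are taken on their supports. For $0<p<2$ and $\varepsilon\downarrow0$,

$$\|M+\varepsilon E+O(\varepsilon^2)\|_p^p=\|M\|_p^p+p\varepsilon\operatorname{Re}\operatorname{Tr}(|M|^{p-2}M^*E)+\varepsilon^p\|PEP'\|_p^p+o(\varepsilon^p). \tag{5}$$

Indeed, the nonzero singular values of $M$ contribute a smooth function of the perturbation, and the others become $\varepsilon s_j(PEP')+O(\varepsilon^2)$. If the rank does not change, the last two terms of (5) may be replaced by $O(\varepsilon^2)$.

Suppose that $c=c_p(m,n)=c_p(m,n+1)$. Then $c\ge\gamma_p(2)>1$. Embed an extremal $n\times n$ tuple in $M_{n+1}$, and let $e_0$ be the new unit basis vector, so $A_ke_0=A_k^*e_0=0$. This tuple maximizes

$$\Delta=\|S\|_p^p-c^p\|H\|_p^p$$

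over all tuples in $M_{n+1}$, with maximum zero. Put $\mathcal H=\operatorname{ran}H$, $d=\dim\mathcal H$ and $Y=|S|^{p-2}S^*$. Every $A_k$ vanishes on $\mathcal H^\perp$.

**Step 1: $\ker S=\mathcal H^\perp$.** Otherwise there are $e$ and $k$ with $Se=0$ and $u=A_ke\ne0$. Multiply $A_k$ on the left by the unitary $\exp(\varepsilon(e_0u^*-ue_0^*))$. This leaves $H$ unchanged and perturbs $S$ in the direction $E=e_0u^*A_k$. We have $YE=0$ and $PEP'e=\|u\|^2e_0\neq0$. By (5), $\Delta$ increases, a contradiction.

It follows that $Y$ has rank $d$ and range $\mathcal H$.

In the next two steps we write $A_1=U|A_1|$ with $U$ unitary, and replace $A_1$ by $U(|A_1|+\varepsilon aa^*)$ for a vector $a$. This adds $\varepsilon Uaa^*$ to $S$ and $\varepsilon aa^*$ to $H$. We may choose $U$ to send any given unit vector in $\ker A_1$ to any given unit vector in $\ker A_1^*$.

**Step 2: $A_1$ has rank $d$.** Suppose its rank is smaller.

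If $p>1$, counting dimensions gives a unit vector $u\in\ker A_1^*$ with $e=Yu\ne0$. Choose $Ue_0=u$ and $a=e_0+te$. By (5), the right derivative of $\Delta/p$ in $\varepsilon$ is

$$\operatorname{Re}\langle a,YUa\rangle-c^p\langle a,H^{p-1}a\rangle=t\|e\|^2+O(t^2).$$

This is positive for small $t>0$, a contradiction.

If $p<1$, take a unit vector $e\in\mathcal H\cap\ker A_1$. Choose $Ue=e_0$ and $a=e+te_0$. The projection of $a$ onto $\ker S=\ker H$ is $te_0$. The projection of $Ua$ onto $\ker S^*$ has norm at least $\langle e_0,Ua\rangle=1$. By (5), $\Delta$ changes by at least

$$\varepsilon^p(t^p-c^pt^{2p})+o(\varepsilon^p).$$

For small fixed $t>0$ this is again a contradiction.

**Step 3.** Now $|A_1|$ is positive definite on $\mathcal H$. For $a\in\mathcal H$, both signs of $\varepsilon$ are allowed, and the ranks of $S$ and $H$ do not change. Therefore

$$\operatorname{Re}\langle a,YUa\rangle=c^p\langle a,H^{p-1}a\rangle\qquad(a\in\mathcal H).$$

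The min–max principle gives $s_j(S)^{p-1}\ge c^ps_j(H)^{p-1}$ for all $j\le d$.

If $p>1$, this says $s_j(S)\ge c^qs_j(H)$, so $c\ge c^q$ with $q>1$. If $p<1$, it says $s_j(S)\le c^qs_j(H)$, so $c\le c^q$ with $q<0$. Both contradict $c>1$. ∎

## 4. Proof of Theorem B

From now on $1<p<2$. Thus $q>2$, $r>1$ and $1/r=1-2/q=2/p-1$. We always write $X=L-G$, and call $(L,G)$ *admissible* if $\|X_+\|_p\le\mu^{1/q}\|X_-\|_p$.

### From tuples to admissible pairs

With the notation (2), put $L=\widetilde V^*\widetilde V$ and $G=V^*V$. Then $\|S\|_p=\|L^{1/2}G^{1/2}\|_p$ and $\|H\|_p=\|G\|_p$. The $m$ diagonal blocks of $X$ vanish.

Admissibility is now a block form of the $p$-energy bound for chromatic numbers of Elphick, Tang and Zhang [9]; the case $p=2$ is due to Ando and Lin [10]. Here is a short proof.

Assume $X\ne0$. Let $D$ be the common block diagonal of $X_+$ and $X_-$, normalized by $\|D\|_p=1$. Let $P_\pm$ be the support projections of $X_\pm$. Then

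$$1=\operatorname{Tr}(X_\pm D^{p-1})\le\|X_\pm\|_p\,\|P_\pm D^{p-1}P_\pm\|_q .$$

By pinching, $\|X_+\|_p^{-q}+\|X_-\|_p^{-q}\le\|D^{p-1}\|_q^q=1$. Also $X_+\le mD$, so

$$\operatorname{Tr}X_+^p\le\operatorname{Tr}\big(X_+(mD)^{p-1}\big)=m^{p-1}.$$

Hence $\|X_+\|_p^q/\|X_-\|_p^q\le\|X_+\|_p^q-1\le\mu$.

### From admissible pairs to tuples

We use harmonic weights, as in the embezzling states of van Dam and Hayden [11]. Let $(L,G)$ be admissible of size $N$, scaled so that $\|X\|_\infty\le1$. Set

$$L_J=\bigoplus_{j=1}^Jj^{-1/p}L,\qquad G_J=\bigoplus_{j=1}^Jj^{-1/p}G,\qquad X_J=L_J-G_J.$$

Let $N_\pm(t)$ count the eigenvalues of $(X_J)_\pm$ that are at least $t$. An eigenvalue $x$ of $X_\pm$ contributes $\min(J,\lfloor(x/t)^p\rfloor)$. For $t\ge\mu J^{-1/p}$, admissibility gives

$$N_-(t/\mu)\ge\mu^pt^{-p}\|X_-\|_p^p-N\ge\mu N_+(t)-N.$$

Moreover, $N_+(t)\le NJ$ always, and $N_+(t)=0$ for $t>1$.

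Append to $G_J$ a diagonal block with $N$ entries equal to $1$ and $\mu NJ$ entries equal to $J^{-1/p}$. Append zeros to $L_J$, and keep the same notation. This adds only $mN$ to $\operatorname{Tr}G_J^p$, and now $N_-(t/\mu)\ge\mu N_+(t)$ for all $t>0$.

Taking the positive eigenvalues $x$ of $X_J$ in decreasing order, we can therefore group each with its own $\mu$ eigenvalues that are at most $-x/\mu$. Each group has $m$ members and a nonpositive sum. In the Fourier basis of a group, $X_J$ has nonpositive diagonal.

Let $E_k$ project onto the span of the $k$-th Fourier vectors of all the groups, and assign the ungrouped eigenvectors to $E_1$. Then $\sum E_k=I$ and $E_kX_JE_k\le0$. Put

$$L'=L_J-\sum_kE_kX_JE_k\ \ge L_J,\qquad A_k=(L')^{1/2}E_kG_J^{1/2}.$$

Since $E_kL'E_k=E_kG_JE_k$, we have $|A_k|=G_J^{1/2}E_kG_J^{1/2}$. Thus $\sum|A_k|=G_J$ and $\sum A_k=(L')^{1/2}G_J^{1/2}$. With $\sigma_J=\sum_{j\le J}1/j$,

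$$c_p(m)^p\ge\frac{\sigma_J\|L^{1/2}G^{1/2}\|_p^p}{\sigma_J\|G\|_p^p+mN}.$$

Letting $J\to\infty$ completes the proof. ∎

## 5. From a matrix maximizer to scalar inequalities

We need two facts about $T_p$. Substituting $x=\xi^{1/p}t$ gives $T_p(\xi)^2=\max_t t(t+\xi^{1/q})(1+t^p)^{-2/p}$. Hence

$$T_p(\xi)\le T_p(y\xi)\le y^{1/(2q)}T_p(\xi)\qquad(y\ge1). \tag{6}$$

Next, define $Z_\xi>1$ by $(1+Z_\xi)^{q-1}(Z_\xi-1)=\xi$. The root of $x^p=2x+\xi$ is $x=(1+Z_\xi)^{q-1}$, and substitution gives

$$2T_p(\xi)^p=\Omega(Z_\xi),\qquad\text{where }\ \Omega(Z)=Z^{p/2}+Z^{p/2-1}. \tag{7}$$

The function $\Omega$ is strictly increasing on $[1,\infty)$.

For a variable $z>-1$ we use the abbreviations

$$w=1+z,\qquad g=w^{q-1},\qquad f=g\,(1-z).$$

The function $f$ equals $1$ at $z=0$ and increases up to its global maximum at $z=1/r$.

The following proposition is the main tool. Its conclusion does not involve the dimension.

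**Proposition 1.** Let $y>1$ and suppose $c_p(m)>T_p(y\mu)$. Then there are a number $Z>Z_{y\mu}$ and a finitely valued random variable $z>-1$ such that $\delta=\mathbb Ez$ and $\ell=\mathbb E[gz]$ are positive, and

- **(a)** $\mathbb Ef=y$;
- **(b)** $\mathbb E[g(f-y)]\ge0$;
- **(c)** $\mathbb E[gz^2/w^2]\le Z(1+Z)^{-2}\,\ell$;
- **(d)** $\mathbb E[z^2/w]\le\delta$;
- **(e)** $\delta\le\Omega(Z)^{-2/p}\,\ell^{2/q}$.

**Proof.** Put $\xi=y\mu$. For $L,G\ge0$ define

$$\Phi=\|L^{1/2}G^{1/2}\|_p^p,\qquad Q=\operatorname{Tr}G^p+\xi^{1-p}\operatorname{Tr}X_+^p-y^{1-p}\operatorname{Tr}X_-^p .$$

Both are homogeneous of degree $p$. Since $X\ge-G$, we have $\operatorname{Tr}X_-^p\le\operatorname{Tr}G^p$. So $Q>0$ on nonzero pairs. On admissible pairs, $Q\le\operatorname{Tr}G^p$.

By Theorem B, there is a dimension in which the maximum of $\Phi/Q$ over *all* nonzero positive semidefinite pairs exceeds $T_p(\xi)^p$. Write this maximum as $\omega/2$. By (7), $\omega=\Omega(Z)$ for some $Z>Z_\xi$. Fix a maximizer $(L,G)$ and remove the common kernel of $L$ and $G$.

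*The matrix $X$ has a negative eigenvalue.* If $X\ge0$, then

$$\Phi\le\big(\|G\|_p(\|G\|_p+\|X\|_p)\big)^{p/2}\le T_p(\xi)^p\,Q.$$

For the last inequality, scale to $\|X\|_p=\xi$, or use $T_p\ge1$ if $X=0$. This contradicts the choice of $(L,G)$.

Rescale so that the least eigenvalue of $X$ is $-y$, and let $v$ be a corresponding unit eigenvector. Put

$$B=\xi^{1-p}X_+^{p-1}+y^{1-p}X_-^{p-1},\qquad W=G^{p-1},\qquad C=W-B,\qquad K=G^{1/2}LG^{1/2}.$$

Then $B\ge0$, $\ker B=\ker X$, $Bv=v$ and $BX\ge-yI$. Also $\Phi=\operatorname{Tr}K^{p/2}$. The function $Q$ is $C^1$, with gradient $pB$ in $L$ and $pC$ in $G$.

*Both $G$ and $L$ are invertible.* If $Ge=0$ with $e\ne0$, then $Xe=Le\ne0$, so $\langle e,Ce\rangle=-\langle e,Be\rangle<0$. Adding $\varepsilon ee^*$ to $G$ would decrease $Q$ without decreasing $\Phi$. So $G>0$.

If $Ke=0$ with $\|e\|=1$, add $\varepsilon G^{-1/2}ee^*G^{-1/2}$ to $L$. This increases $\Phi$ by $\varepsilon^{p/2}$ and changes $Q$ by $O(\varepsilon)$, contradicting maximality since $p<2$. So $L>0$.

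*The Euler–Lagrange equations.* The gradients of $\Phi-\omega Q/2$ vanish. This gives

$$\omega B=G^{1/2}K^{p/2-1}G^{1/2},\qquad\omega C=G^{-1/2}K^{p/2}G^{-1/2}. \tag{8}$$

In particular $BL=GC$, and $B+C=W$ by definition. These two identities can be rewritten as

$$BX=G^p-GB-BG, \tag{9}$$

$$K^{p/2}+GK^{p/2-1}G=\omega G^p. \tag{10}$$

Let $g$ be distributed according to the spectral measure of $G$ at $v$, and set $w=g^{p-1}$ and $z=w-1$. This agrees with our abbreviations because $(p-1)(q-1)=1$. We have $Cv=(W-I)v$, so $\delta=\langle v,Cv\rangle>0$ by (8).

*Proof of (a).* Evaluating (9) at $v$ gives $-y=\mathbb E[gw-2g]=-\mathbb Ef$.

*Proof of (b).* Put $F=\frac12(W+yG^{-1})-B$. By (9),

$$GF+FG=BX+yI\ge0.$$

Testing on eigenvectors of $F$ shows that $F\ge0$. The right side annihilates $v$, so $FGv=-GFv$. Using $Bv=v$, we get

$$0\le\langle Gv,FGv\rangle=-\langle G^2v,Fv\rangle=\tfrac12\,\mathbb E[g(f-y)].$$

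*Proof of (c).* Let $\tau>0$ be the least number with $K^{p/2}\le\tau^{p/2}G^p$. Apply Löwner–Heinz with exponent $1/r$ and invert. This gives $K^{p/2-1}\ge\tau^{p/2-1}G^{p-2}$. Then (10) yields

$$K^{p/2}\le(\omega-\tau^{p/2-1})G^p.$$

By minimality, $\Omega(\tau)\le\omega$, so $\tau\le Z$. Löwner–Heinz with exponent $2/q$ now gives

$$\Sigma:=\omega^{-2}K^{p-1}\le\beta W^2,\qquad\beta=\frac{Z^{p-1}}{\omega^2}=\frac Z{(1+Z)^2}.$$

By (8), $\Sigma=G^{1/2}CBG^{-1/2}$. Hence $\eta=G^{1/2}v$ satisfies $\Sigma\eta=(W-I)\eta$, and $\ell=\langle\eta,\Sigma\eta\rangle>0$. Evaluating $W^{-2}\le\beta\Sigma^{-1}$ at the vector $\Sigma\eta$ gives (c).

*Proof of (d).* From $W\ge B\ge vv^*$ we get $\mathbb E[1/w]\le1$. Now use $z^2/w=z+1/w-1$.

*Proof of (e).* By (8) and $Bv=v$, we have $K^{p/2-1}\eta=\omega G^{-1/2}v$. Consequently

$$\langle\eta,K^{p/2-1}\eta\rangle=\omega,\qquad\langle\eta,K^{p-1}\eta\rangle=\omega^2\ell,\qquad\langle\eta,K^{3p/2-2}\eta\rangle=\omega^3\delta.$$

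Since $\frac{3p}2-2=\frac1r(\frac p2-1)+\frac2q(p-1)$, Hölder's inequality gives $\omega^3\delta\le\omega^{1/r}(\omega^2\ell)^{2/q}$. This is (e). ∎

## 6. Proof of Theorem C

**Lemma 2.** Let $0<\zeta<1/r$ and $\theta=(1+\zeta)^{q-1}(1-\zeta)$. There is a function $\varphi=\alpha+\alpha'g$, with constants $\alpha,\alpha'>0$, such that

$$(1+\zeta)\,\varphi\cdot(f-\theta)\le g\,(z-\zeta)(\zeta^{-1}-z)\qquad\text{for all } z>-1.$$

**Proof.** Set

$$\nu=q-1,\qquad a=\frac{1-\zeta}{1+\zeta},\qquad d=\frac{1-\zeta}\zeta\ge2a,\qquad k=\nu a>1,$$

$$\rho=\frac d{k-1}>\frac2\nu,\qquad\lambda=\frac a{(1+a)^\nu-1}\le\frac1\nu.$$

With $t=(z-\zeta)/(1+\zeta)>-1$, define

$$\varphi=\rho+\lambda\big((1+t)^\nu-1\big),\qquad D=a\big(1-(1+t)^{-\nu}\big)-t.$$

Then $\varphi$ has the required form, and $f-\theta=(1+\zeta)gD$. The claim becomes $\varphi D\le t(d-t)$.

*Case $t\ge a$.* Here $D\le a-t\le0$, and $\varphi\ge t$ by convexity. So $\varphi D\le t(a-t)\le t(d-t)$.

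*Case $0\le t\le a$.* We may assume $D>0$. Convexity gives $\varphi\le\rho+t$. Also $1-(1+t)^{-\nu}\le1-e^{-\nu t}\le\nu t/(1+\nu t/2)$, so

$$D\le t\,\frac{k-1-\nu t/2}{1+\nu t/2}.$$

The claim follows from

$$(d-t)\Big(1+\frac{\nu t}2\Big)-(\rho+t)\Big(k-1-\frac{\nu t}2\Big)=t\Big(\frac{\nu(d+\rho)}2-k\Big)\ge0.$$

*Case $t<0$.* Put $u=-\nu\log(1+t)$, so that $0<-t\le u/\nu$. Then

$$-\nu D\ge k(e^u-1)-u>0,\qquad\nu\varphi\ge\nu\rho-1+e^{-u}>0.$$

Using $d=\rho(k-1)$ and $\nu\rho k\ge2k^2/(k-1)\ge2(k+1)$, we obtain

$$\begin{aligned}\nu^2\big[t(d-t)-\varphi D\big]&\ge(\nu\rho-1+e^{-u})\big(k(e^u-1)-u\big)-u(\nu d+u)\\&\ge\nu\rho k(e^u-1-u)-u^2-k(e^u-2+e^{-u})\\&\ge\big[2(e^u-1-u)-u^2\big]+2k(\sinh u-u)\ \ge0.\qquad∎\end{aligned}$$

### The two bounds

The strict lower bound in Theorem C follows from Theorem A. For the upper bound, note that $\theta>1$. By continuity of $T_p$, it suffices to rule out $c_p(m)>T_p(y\mu)$ for each $y>\theta$. Suppose this inequality holds, and apply Proposition 1.

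If $\zeta=1/r$, then $\theta=\max f$, and (a) is impossible.

Otherwise $\zeta=\mu^{-1/q}<1/r$. Then $Z_{\theta\mu}=1/\zeta$, so $Z>1/\zeta$. By Cauchy–Schwarz and (c),

$$\ell^2\le\mathbb E[gz^2/w^2]\;\mathbb E[gw^2]\le\frac\zeta{(1+\zeta)^2}\,\ell\;\mathbb E[gw^2].$$

Since $(1+\zeta)^2z-\zeta w^2=\zeta(z-\zeta)(\zeta^{-1}-z)$, this says that

$$\mathbb E\big[g(z-\zeta)(\zeta^{-1}-z)\big]\le0.$$

Lemma 2 then gives $\mathbb E[\varphi\cdot(f-\theta)]\le0$. But (a) and (b) give $\mathbb E[\varphi\cdot(f-y)]\ge0$. These are incompatible, because $y>\theta$ and $\varphi>0$.

### The uniform estimate

Let $m\ge3$. If $\zeta=1/r$, then $\log\mu\le q\log r\le q(r-1)=2r$ and $\log\theta\le(q-2)/r$. Since $T_p(\mu)\le\gamma_p(m)$, (6) gives

$$\log\frac{c_p(m)}{\gamma_p(m)}\le\frac{\log\theta}{2q}\le\frac1{2r^2}\le\frac1{\log\mu}.$$

Otherwise put $Z=\mu^{1/q}=1/\zeta$. Taking $x=\mu^{1/p}$ in the definition of $\gamma_p(m)$, and using (7), we get

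$$2^{-2/p}(1+Z)(1+Z^{-r})^{1/r}\le\gamma_p(m)^2<c_p(m)^2\le2^{-2/p}(1+Z)(1+Z^{-1})^{1/r}.$$

Therefore

$$\log\frac{c_p(m)}{\gamma_p(m)}\le\frac{Z^{-1}-Z^{-r}}{2r}\le\frac{r-1}{2r}\cdot\frac{\log Z}Z=\frac{(\log Z)^2}{Z\log\mu}\le\frac1{\log\mu}.\qquad∎$$

## 7. Proof of Theorem D

Let $x$ be the positive root of $x^p=2x+\mu$. Using it in the definition of $\gamma_p(m)$ gives

$$c_p(m)\ge T_p(\mu)\,(1+\mu x^{-r})^{1/(2r)}. \tag{11}$$

### Part 1

As $m\to\infty$ we have $x\sim\mu^{1/p}$, so $\mu x^{-r}\sim\mu^{-r/q}$. Since $r/q=(p-1)/(2-p)$, (11) is the required lower bound.

For the upper bound, fix $\varepsilon>0$ and put $y=1+(q-2+\varepsilon)\mu^{-r/q}$. By (6) and the identity $(q-2)/(2q)=1/(2r)$, it suffices to prove $c_p(m)\le T_p(y\mu)$ for large $m$. Suppose this fails along a sequence $m\to\infty$, and apply Proposition 1. Along this sequence,

$$\Omega(Z)^{2/p}\ge Z>Z_{y\mu}\sim\mu^{1/q}. \tag{12}$$

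We show that $z$ is concentrated enough to linearize at $z=0$. Put $R=z^2(1+w)^{2q-3}$. For bounded $w$, both $R$ and $(g-1)(f-1)$ are $O(z^2)$. As $w\to\infty$ they are asymptotic to $w^{2q-1}$ and $-w^{2q-1}$ respectively. So there is $M=M(p)$ with

$$R+2(g-1)(f-1)\le Mz^2\mathbf 1_{\{w\le M\}}.$$

By (a), (b) and $\mathbb Eg=y+\ell>1$,

$$\mathbb E[(g-1)(f-1)]=\mathbb E[g(f-y)]+(y-1)(\mathbb Eg-1)\ge0.$$

For every $s>0$, splitting at $w=s$ gives a constant $M_s$, independent of $m$, with

$$z^2\mathbf 1_{\{w\le M\}}\le s\,z^2/w+M_s\,gz^2/w^2.$$

Now (c) and (d) yield $\mathbb ER\le Ms\delta+MM_s\ell/Z$. Since $Z\to\infty$ and $s$ is arbitrary,

$$\mathbb ER=o(\delta+\ell).$$

Taylor expansion at $z=0$ and comparison at infinity give a constant $M'=M'(p)$ with

$$|gz-z|+|f-1-(q-2)z|\le M'R\qquad(z>-1).$$

Taking expectations, we find $\ell\sim\delta$ and $y-1=(q-2+o(1))\delta$. By (e) and (12), $\delta^{1/r}\le(1+o(1))\mu^{-1/q}$. Hence

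$$y-1\le(q-2+o(1))\,\mu^{-r/q},$$

contradicting the choice of $y$.

Finally, (7) and $Z_\mu\sim\mu^{1/q}$ give $T_p(\mu)\sim2^{-1/p}m^{1/(2q)}$.

### Part 2

Put $\kappa=(2T_p(\mu)^p)^{-2/p}$. Both $x$ and $1/\kappa$ are smooth in $p$ near $2$, and both equal $1+\sqrt m$ at $p=2$. Since $r(2-p)=p$, both $x^{-r}$ and $\kappa^r$ lie between positive constant multiples of $(1+\sqrt m)^{-r}$. Thus (11) gives the lower bound.

For the upper bound we may assume $q<3$. Suppose $y>1$ and $c_p(m)>T_p(y\mu)$, and apply Proposition 1. The weighted arithmetic–geometric mean inequality gives

$$g=w^{p-1}(gw)^{2-p}\le(p-1)w+(2-p)gw.$$

This rearranges to $f\le1+z-(3-q)gz$. By (a), (e) and Young's inequality,

$$y-1\le\kappa\,\ell^{1-1/r}-(3-q)\ell\le\frac{\kappa^r}r(3-q)^{1-r}.$$

So $c_p(m)\le T_p(y\mu)$ for every $y$ exceeding this bound, and (6) gives

$$\frac{c_p(m)}{T_p(\mu)}\le\Big(1+\frac{\kappa^r}r(3-q)^{1-r}\Big)^{1/(2q)}.$$

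Since $q-2=2/(r-1)$, we have $(3-q)^{1-r}\to e^2$ as $p\uparrow2$. This proves the upper bound. ∎

## References

1. E.-Y. Lee, *Rotfel'd type inequalities for norms*, Linear Algebra Appl. 433 (2010), 580–584.
2. J. Lin and Y. Zhang, *A proof of Lee's conjecture on the sum of absolute values of matrices*, J. Math. Anal. Appl. 516 (2022), 126542.
3. Q. Tang and S. Zhang, *Generalizing Lee's conjecture on the sum of absolute values of matrices*, arXiv:2510.16846.
4. T. Zhang, *Operator symmetric moduli and sharp triangle inequalities*, arXiv:2603.01046.
5. Z. Zeng, H. Liu and K. Ratnavelu, *A counterexample to the Tang–Zhang Schatten norm conjecture and sharp positive results*, arXiv:2608.15558.
6. H. Qiu, *Sharp quasi-reverse Minkowski inequality for Schatten norms*, arXiv:2608.17565.
7. X. Li, *Sharp concave-function transfer for Lee-type Schatten norm inequalities*, arXiv:2608.25989.
8. R. Bhatia, *Matrix Analysis*, Springer, 1997.
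9. C. Elphick, Q. Tang and S. Zhang, *A spectral lower bound on chromatic numbers using p-energy*, arXiv:2504.01295.
10. T. Ando and M. Lin, *Proof of a conjectured lower bound on the chromatic number of a graph*, Linear Algebra Appl. 485 (2015), 480–484.
11. W. van Dam and P. Hayden, *Universal entanglement transformations without communication*, Phys. Rev. A 67 (2003), 060302.
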